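\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sM}{\mathcal M}
\newcommand{\sU}{\mathcal U}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sje}{\mathcal{JE}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
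\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Generic Torelli with denominators\\ for Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all large primes $p$, Jacobian elliptic surfaces in a Zariski open subset
of their moduli modulo $p$ are distinguished by the Galois representation on
their cohomology. This holds up to Frobenius twist for non-isotrivial surfaces
over function fields, and up to isomorphism for liftings to the Witt vectors.
We prove this, in explicit numerical ranges, together with the same statements
for hypersurfaces and for curves.
\end{abstract}
AMS classification: 14C34, 14F30, 14G25, 14J27.

\section{Introduction}

Let $\sje_{h,q}$ denote the moduli stack of Jacobian elliptic surfaces with
$p_g=h$, irregularity $q$ and singular fibres of type $I_1$.
Shepherd-Barron \cite{SB1,SB2} proved that, if
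\begin{equation}\label{range}
8h>10(q-1),\quad h\ge q+3\quad\text{and}\quad q\ge 2,
\end{equation}
then the polarized $\Q$-Hodge structure of a very general complex point
determines that point. Generic Torelli theorems ``with denominators'' are also
known for curves \cite{BP} and for most hypersurfaces \cite{Do,CG,Vo,LZ}.

These theorems say that a variety can be recovered from its motive. However,
they discard countably many subvarieties of the complex moduli space, and so
say nothing about varieties over global fields. There the place of the Hodge
structure is taken by the Galois representation on \'etale cohomology. For a
curve this determines the Jacobian up to isogeny, by the theorems of Zarhin and
Faltings, but for surfaces with $p_g\ge2$ even the analogue of that step is an
open case of Tate's conjecture. In this paper we pass directly from the Galois
representation to the variety, and we discard only a closed subset.

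The setting is a smooth Deligne--Mumford stack $\sM$ of finite type and pure
relative dimension $d\ge1$ over $\Z[1/N]$, which carries a family of smooth
projective $n$-folds. We write $V$ for the primitive part of $H^n$. This means
the orthogonal complement of some given polynomials in divisor classes whose
intersection matrix is non-degenerate. Let $G$ be $SO(V)$ or $Sp(V)$, according
to the parity of $n$, and call a monodromy group \emph{big} if its Zariski
closure contains $G$. We make two assumptions, both about complex varieties.
\begin{itemize}
\item[(M)] The rank of $V$ is at least $9$, and the monodromy is big on each
component of $\sM_\C$.
\item[(T)] The period map contracts no curve, and a very general point is
determined, among all points of $\sM(\C)$, by its $\Q$-Hodge structure with its
polarization up to a scalar.
\end{itemize}
Put $m=\dim\mathfrak g^{-1,1}$, the rank of the horizontal tangent bundle of
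the period domain. For all but finitely many primes $p$ we construct dense open
substacks $\sU_p$ and $\sU'_p$ of $\sM\otimes\FF_p$ with the following
properties.
\begin{enumerate}
\item[(1)] (Theorem \ref{ff}, for $m\ge2d$.) Let $X,Y$ be points of $\sU_p$
over a finitely generated field, with $X$ not isotrivial. If their $\ell$-adic
Galois representations have the same character, then $Y$ is geometrically a
Frobenius twist of $X$. If $X$ has big monodromy, then $Y$ can be any point of
$\sM$.
\item[(2)] (Theorem \ref{padic}, for $m\ge4d$.) Let $X,Y$ be points of $\sM$
over $W(\overline{\FF}_p)$ whose reductions lie in $\sU'_p$. If their $p$-adic
Galois representations are isomorphic, then $X\cong Y$. This gives a Torelli
theorem over number fields (Corollary \ref{nf}).
\end{enumerate}
Both statements apply to $\sje_{h,q}$ in the range (\ref{range}). They apply to
elliptic surfaces over $\PP^1$ when $h\ge2$ and $h\ge4$, respectively, and to
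curves when $g\ge10$ and $g\ge22$. Both apply to hypersurfaces of dimension
$n\ge2$ and degree at least $3$, other than cubic surfaces and threefolds,
if the degree is large or does not divide $n+2$. For example, two
non-isotrivial quintic surfaces in $\sU_p$ over a global function field, whose
reductions have the same number of points at almost every place, are
geometrically Frobenius twists of each other. We do not treat small primes, or
ramified $p$-adic fields.

An isomorphism of Galois representations carries no bound on denominators, and
in characteristic $p$ it carries no bound on inseparability or on the degree of
the subvariety of $\sM\times\sM$ traced out by $(X,Y)$. So the complex theorem
cannot simply be reduced modulo $p$. We show instead that, in the ordinary
case, any isogeny of crystals imposes at least $m$ linear relations with
constant coefficients on the two Kodaira--Spencer maps. A failure of so many
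relations can be detected on jets of bounded order, and a statement about such
jets can be reduced modulo $p$.

Several ideas come from elsewhere. The use of the Ax--Schanuel theorem
\cite{BT} to confine atypical loci to a closed subset follows Baldi, Klingler
and Ullmo \cite{BKU}. The closest earlier work is that of Urbanik \cite{Ur},
who carried such arguments to ordinary loci in large characteristic by means of
jets, and so proved the non-density of cycle loci in level at least three.
Lawrence and Venkatesh \cite{LV} use $p$-adic periods to show that certain sets
of points with a given Galois representation are not Zariski dense, and Lam and
Shankar \cite{LS} study prime-to-$p$ Hecke orbits in Shimura varieties modulo
$p$. The invariants in Section \ref{crystals} are forms of the Serre--Tate
parameters of \cite{De81}. The device of differentiating an obstruction modulo
$p^2$ goes back to Dwork and Ogus \cite{DO} and Buium \cite{Bu}; compare also
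\cite{DS}.

Throughout, we enlarge $N$ when convenient. In particular $N$ is even, the
Hodge sheaves are locally free and the Hodge spectral sequence degenerates. The
primitive de Rham cohomology is then a vector bundle $H$ with a connection
$\nabla$, a Hodge filtration $F^\bullet$ and a perfect pairing. Two geometric
points of schemes over $\sM$ are called \emph{isomorphic} if their images in
$\sM$ are isomorphic.

\section{Jets of the period map}\label{jets}

A \emph{chart} is a smooth affine $\Z[1/N]$-scheme $S$, quasi-finite over
$\sM$, such that the derivative of the period map is injective at every point
and the monodromy is big on every component of $S_\C$. It is \emph{principal}
if $S\to\sM$ is \'etale with dense image. Principal charts exist, by (M) and
(T).

Let $k$ be an algebraically closed field in which $N\cdot(r+1)!$ is invertible.
An \emph{$r$-jet} is a morphism $x:\Spec k[t]/(t^{r+1})\to S$. It is
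\emph{immersed} if its tangent vector is non-zero. A \emph{framing} of $x$ is
an increasing filtration $P_\bullet$ of $H_{x(0)}$ that is self-dual
($P_i^\perp=P_{n-i-1}$) and opposite to the Hodge filtration
($H_{x(0)}=F^i\oplus P_{i-1}$). Let
$$\fn\subseteq\bigoplus_i\Hom(\gr^P_i,\gr^P_{i-1})$$
be the space of maps that are skew for the pairing. Its dimension is $m$.

The connection trivializes $x^*H$. Extending $P$ horizontally identifies
$\gr_F^ix^*H$ with $\gr^P_i\otimes k[t]/(t^{r+1})$, so the Kodaira--Spencer map
of $d/dt$ becomes an element
$$\theta(x)\in\fn\otimes k[t]/(t^r).$$
Let $\rho(x)$ be the dimension of the span of its coefficients. For two framed
$r$-jets $x$ and $y$, let $\rho(x,y)$ be the dimension of the span of the
coefficients of $(\theta(x),\theta(y))$ in the $2m$-dimensional space
$\fn\oplus\fn'$.

Over $\C$ this has the following meaning. Let $\check D$ be the compact dual of
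the period domain, and $R$ the unipotent radical of the stabilizer of $P$ in
$G$. Then $u\mapsto uF_{x(0)}$ identifies $R$ with an open subset of
$\check D$, and taking the part of $u-1$ of degree $-1$ is a surjective
homomorphism $\tau:R\to\fn$. If the period map along $x$ is $u(t)$, then
$\theta(x)$ is the part of $u^{-1}du/dt$ of degree $-1$. That is,
\begin{equation}\label{tau}
\theta(x)=\frac{d}{dt}\,\tau(u(t)).
\end{equation}

\begin{lemma}\label{AS}
Let $\Sigma$ be a product of $\nu$ charts over $\C$, where $\nu=1$ or $2$, and
let $z\in\Sigma$ be a point whose Hodge group is $G^\nu$. Let $\Delta$ be an
irreducible analytic germ at $z$ whose projection to each factor is
non-constant. Then the image of $\Delta$ in $\check D^\nu$ lies in no algebraic
subvariety of codimension at least $\nu d$.
\end{lemma}
\begin{proof}
Let $\Sigma'$ be the smooth locus of the Zariski closure of $\Delta$. Its
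generic Hodge group contains that of $z$, so is $G^\nu$. Its connected
monodromy group is normal in $G^\nu$ (\cite{An}, Theorem 1). It projects
non-trivially to each factor, because a variation with finite monodromy has
constant periods. So it is $G^\nu$.

In this situation the Ax--Schanuel theorem (\cite{BT}, Theorem 1.1) says that,
if an irreducible analytic germ is Zariski dense in $\Sigma'$ and its periods
lie in a subvariety of $\check D^\nu$ of codimension $c$, then its codimension
in $\Sigma'$ is at least $c$. Hence $c\le\dim\Sigma'-\dim\Delta<\nu d$.
\end{proof}

\begin{proposition}\label{key}
Let $S$ be a principal chart and $S'$ any chart. There is an integer $r$ such
that, after enlarging $N$ and replacing $S$ and $S'$ by dense open subschemes,
the following hold in every characteristic that does not divide $N$.
\begin{enumerate}
\item[(1)] $\rho(x)>m-d$ for every immersed framed $r$-jet $x$ in $S$.
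\item[(2)] $\rho(x,y)>2m-2d$ for all immersed framed $r$-jets $x$ in $S$ and
$y$ in $S'$ whose centres are not isomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (2). Let $Z_r\subseteq S\times S'$ be the set of non-isomorphic pairs
that are the centres of immersed framed $r$-jets with $\rho(x,y)\le2m-2d$. Once
$(r+1)!$ is inverted, framed $r$-jets form a scheme of finite type over $\Z$,
so $Z_r$ is constructible. The sets $Z_{r,\C}$ decrease with $r$, and so their
closures are eventually equal to some closed set $Z$.

Suppose that a component of $Z$ dominates both a component of $S_\C$ and a
component of $S'_\C$. Take a very general point $z=(s,s')$ of it. Then $z$ lies
in every $Z_r$, and $s$ and $s'$ are very general, so each has Hodge group $G$.
By Goursat's lemma the Hodge group of $z$ is $G\times G$, unless its Lie
algebra is the graph of an isomorphism. In the latter case $V_s\cong V_{s'}$ as
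$\Q$-Hodge structures, because in rank at least $9$ every automorphism of
$\mathfrak g_\C$ preserves the class of the standard representation. The
polarizations then agree up to a scalar, by Schur's lemma, and this contradicts
(T). So the Hodge group of $z$ is $G\times G$.

The pairs of framed jets that exhibit $z\in Z_r$ form, as $r$ varies, an
inverse sequence of non-empty complex varieties. Since $\C$ is uncountable its
limit is non-empty. We get a pair $(x,y)$ of immersed framed formal arcs at
$z$, and a subspace $\Gamma\subseteq\fn\oplus\fn'$ of codimension at least $2d$
that contains every coefficient of $(\theta(x),\theta(y))$. By (\ref{tau}) the
periods of $(x,y)$ lie in $(\tau\times\tau')^{-1}(\Gamma)$, whose codimension
in $\check D^2$ is at least $2d$. The kernel of
$(x,y)^*:\sO^{an}_z\to\C[[t]]$ is prime, so it defines an irreducible analytic
germ $\Delta$. Both projections of $\Delta$ are non-constant and its periods
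lie in the same subvariety. This contradicts Lemma \ref{AS}.

So each component of $Z$ has nowhere dense image in $S_\C$ or in $S'_\C$.
Since $Z$ is defined over $\Q$, we can shrink $S$ and $S'$ so that
$Z_{r,\Q}$ is empty for some $r$. Being constructible, $Z_r$ is then empty in
all but finitely many characteristics.

The proof of (1) is the same, with $\nu=1$ and without Goursat's lemma. Both
inequalities persist when $r$ is increased, so one value of $r$ serves for
both.
\end{proof}

\section{Ordinary crystals}\label{crystals}

From now on $p$ is a prime with $p\nmid N$ and $p>n$. Put
$k=\overline{\FF}_p$ and $W=W(k)$, with Frobenius $\sigma$. In characteristic
$p$ the bundle $H$ has its conjugate filtration $P_\bullet$, which is
horizontal and self-dual, with $\gr^P_i$ of the same rank as $\gr^i_F$. A point
is \emph{ordinary} if $P$ is opposite to $F$ there or, equivalently, if its
Newton and Hodge polygons agree. We always frame jets at ordinary points by the
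conjugate filtration.

\begin{lemma}\label{dense}
For a chart $S$ and all large $p$, the ordinary locus is dense in $S_k$.
\end{lemma}
\begin{proof}
Consider pairs $(s,P)$, where $P$ is any self-dual filtration of $H_s$ whose
graded pieces have these ranks. Extend $P$ horizontally to the $r$th
infinitesimal neighbourhood of $s$. Let $Q_r$ be the closed set of pairs for
which $\prod_i\det(F^i\oplus P_{i-1}\to H)$ vanishes on that neighbourhood.

Over $\C$ some point of $\check D$ is opposite to $P$. The image of a local
period map is Zariski dense in $\check D$, since its closure is invariant under
monodromy. So the decreasing sets $Q_{r,\C}$ have empty intersection, and one
of them is empty. Then $Q_r$ is empty modulo all large $p$. Now take $P$ to be
the conjugate filtration.
\end{proof}

Let $A$ be the $p$-adic completion of a smooth $W$-algebra, or a power series
ring over $W$, with a lifting $\phi$ of Frobenius. Suppose given an $A$-point
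of a chart whose fibres modulo $p$ are ordinary. We recall the structure of
$H_A$ and its $\phi$-linear Frobenius $\Phi$ (\cite{BO}, Chapter 8; \cite{Ka},
2.4; \cite{De81}, 1.3). We have $\Phi(F^i)\subseteq p^iH_A$. The conjugate
filtration lifts to the slope filtration $P_\bullet$, which consists of
sub-$F$-crystals and is preserved by isogenies. Finally,
$\gr^P_i=U_i\otimes A$ for a lisse $\Z_p$-sheaf $U_i$ on $\Spec A/p$, whose
sections $u$ satisfy $\nabla u=0$ and $\Phi u=p^iu$.

Let $\Lambda\subseteq\bigoplus\Hom(U_i,U_{i-1})$ be the sheaf of skew maps. Its
rank is $m$, and $\Lambda_s\otimes k=\fn$ at an ordinary point $s$. We calculate
on the pro-\'etale cover that trivializes the $U_i$. For $u\in\gr_i^P$ write
$[u]$ for its unique lifting to $F^i\cap P_i$. By Griffiths transversality
there are $\eta\in\Lambda\otimes\Omega^1_A$ and $B\in\Lambda\otimes A$ such
that, for $u\in U_i$,
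\begin{equation}\label{defB}
\nabla[u]=[\eta u],\qquad p^{-i}\Phi[u]\equiv[u]+[Bu]\pmod{P_{i-2}}.
\end{equation}
They are skew because $\nabla$ and $\Phi$ are compatible with the pairing. The
reduction of $\eta$ modulo $p$ is the Kodaira--Spencer form $\theta$. Comparing
the terms of $\nabla\Phi[u]=\Phi\nabla[u]$ in $\gr^P_{i-1}$ gives
\begin{equation}\label{dB}
p^{-1}\phi^*\eta=\eta+dB.
\end{equation}

The next lemma makes no assumption on the degree of the isogeny.

\begin{lemma}\label{arc}
Let $x,y$ be $k[[t]]$-points of charts, with ordinary centres, whose
$F$-crystals are isogenous. Then the coefficients of $(\theta(x),\theta(y))$
span a space of dimension at most $m$. If $y$ is constant, then $\theta(x)=0$.
\end{lemma}
\begin{proof}
Lift $x$ and $y$ to $A=W[[t]]$, take $\phi(t)=t^p$, and use primes for the
objects attached to $y$. The isogeny is an isomorphism
$\psi:H_A[1/p]\to H'_A[1/p]$. It induces isomorphisms
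$\gamma:U_i\otimes\Q_p\to U'_i\otimes\Q_p$, and
$$\psi[u]\equiv[\gamma u]+[\kappa u]\pmod{P'_{i-2}[1/p]}$$
for some $\kappa\in\bigoplus\Hom(U_i,U'_{i-1})\otimes A[1/p]$. Since $\psi$ is
horizontal,
\begin{equation}\label{exact}
\gamma\eta-\eta'\gamma=d\kappa.
\end{equation}
Put $\Gamma=\{(\lambda,\lambda')\in\Lambda\oplus\Lambda':
\gamma\lambda=\lambda'\gamma\}$. This is a direct summand of rank at most $m$.
Let $f:\Lambda\oplus\Lambda'\to\Z_p$ be any linear form that vanishes on
$\Gamma$. Over $\Q_p$ it factors through $\gamma\lambda-\lambda'\gamma$, so
(\ref{exact}) gives $f(\eta,\eta')=dc$ for some
$c=\sum_{j\ge1}c_jt^j\in A[1/p]$.

By (\ref{dB}) the series $p^{-1}\phi(c)-c$ has the same derivative as
$f(B,B')$. It has no constant term, so it lies in $A$. Hence
$p^{-1}\sigma(c_j)-c_{pj}\in W$ for all $j$. If $c_j$ had valuation $v\le0$,
then $c_{p^aj}$ would have valuation $v-a$ for every $a$, which is impossible
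in $A[1/p]$. So $c\in pA$ and $f(\theta(x),\theta(y))=0$. Therefore the
coefficients of $(\theta(x),\theta(y))$ lie in $\Gamma\otimes k$.

If $y$ is constant we choose a constant lifting. Then $\eta'=0$ and
$\eta=d(\gamma^{-1}\kappa)$, and the same argument applies to every linear form
on $\Lambda$.
\end{proof}

Now let $x$ be a $W$-point of a chart $S$ with ordinary reduction $s$. Taking
$A=W$ in (\ref{defB}) defines an element of $\Lambda_s\otimes W$, which we
denote by $b(x)$. Let $T_s\subseteq\Lambda_s\otimes k$ be the image under
$\theta$ of the tangent space at $s$, and put $T^\sigma_s=(1\otimes\sigma)T_s$.

\begin{lemma}\label{point}
Let $x,y\in S(W)$ have ordinary reductions $s,s'$.
\begin{enumerate}
\item[(1)] An isomorphism of filtered isocrystals $H_x[1/p]\to H_y[1/p]$
induces isomorphisms $\gamma:U_{i,s}\otimes\Q_p\to U_{i,s'}\otimes\Q_p$ such
that $\gamma b(x)=b(y)\gamma$.
\item[(2)] If $s=s'$ and $x\ne y$, then $b(y)=b(x)+p^{e-1}w$, where $e\ge1$ and
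$w\in\Lambda_s\otimes W$ reduces to a non-zero element of $T^\sigma_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The isomorphism preserves both $F$ and $P$, so it takes $[u]$ to
$[\gamma u]$. Now apply (\ref{defB}).

(2) Choose formal co-ordinates $t=(t_j)$ in which $x$ is $t=0$ and $y$ is
$t=p^ev$, with $v\not\equiv0$ modulo $p$. The crystalline identification
$H_y\to H_x$ commutes with $\Phi$ and is given by the Taylor series of
$\nabla$. Modulo $P_{i-2}$ it takes $[u]_y$ to $[u]_x+[Iu]_x$, where
$I=\int_0^{p^ev}\eta$. Since $p$ is odd, $I\equiv p^e\eta_x(v)$ modulo
$p^{e+1}$. Applying $p^{-i}\Phi$ gives
$$b(y)=b(x)+p^{-1}\sigma(I)-I.$$
So $w$ reduces to $\sigma(\theta(v))$, which is non-zero because $\theta$ is
injective.
\end{proof}

\section{Function fields and generic Torelli}

For $X\in\sM(K)$ we write $V_\ell(X)$ for the representation of the absolute
Galois group $\Gal_K$ on $H^n_{prim}(X_{\overline K},\Q_\ell)$. In
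characteristic $p$, we say that $X$ is \emph{isotrivial} if $X_{\overline K}$
descends to $k$. The \emph{monodromy} of $X$ is the image of $\Gal_{Kk}$.

\begin{lemma}\label{companion}
Let $Z$ be a smooth connected affine scheme over $\FF_p$, with morphisms $x,y$
to charts. If the lisse sheaves $x^*V_\ell$ and $y^*V_\ell$ have the same
character for some $\ell\ne p$, then the $F$-crystals $x^*H$ and $y^*H$ are
isogenous over $Z_k$.
\end{lemma}
\begin{proof}
The two $F$-isocrystals are overconvergent, since the families over the charts
lift to $\Z_p$ (see \cite{La}). At each closed point their Frobenius
polynomials equal the $\ell$-adic ones \cite{KM}, so they are pure and their
Frobenius polynomials agree. By Abe's \v Cebotarev theorem (\cite{Ab},
Appendix) they have the same semi-simplification.

A pure overconvergent $F$-isocrystal is semi-simple once its Frobenius is
forgotten (\cite{AC}, 4.3). So each extension $0\to M'\to M\to M''\to0$ that
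occurs in a composition series has a horizontal splitting $\iota$. Then
$\Phi(\iota)-\iota$ lies in the finite-dimensional space
$\Hom_\nabla(M'',M')$. After extending scalars to $W[1/p]$, the semi-linear
map $\Phi$ is such that $\Phi-1$ is surjective on this space, by the
Dieudonn\'e--Manin classification. So over $Z_k$ we can change $\iota$ so that
it commutes with $\Phi$. Hence both $F$-isocrystals become isomorphic to the
base change of their common semi-simplification.
\end{proof}

\begin{theorem}\label{ff}
Assume \textup{(M)}, \textup{(T)} and $m\ge2d$. There is a dense open substack
$\sU$ of $\sM$ such that, for all but finitely many $p$, the ordinary locus
$\sU_p$ of $\sU\otimes\FF_p$ is dense in $\sM\otimes\FF_p$ and has the
following property.

Let $K$ be a finitely generated field of characteristic $p$, let
$X\in\sU_p(K)$ be non-isotrivial and let $Y\in\sM(K)$. Assume either that
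$Y\in\sU_p(K)$ or that $X$ has big monodromy. If, for some $\ell\ne p$,
$V_\ell(X)$ and $V_\ell(Y)$ have the same character on an open subgroup of
$\Gal_K$, then $Y\cong X^{(p^a)}$ over $\overline K$ for some $a\in\Z$.
\end{theorem}
\begin{proof}
We first construct $\sU$. Take a principal chart $S$ and shrink it so that
Proposition \ref{key} holds for the pair $(S,S)$. Next we stratify $\sM_\Q$ by
Noetherian induction. Given a non-empty reduced closed substack $\mathcal Y$,
choose a smooth irreducible affine scheme $S'$, \'etale over $\mathcal Y$, on
which the period map is an immersion. This is possible by (T). The components
of $S'_\C$ are conjugate, so either all or none of them have big monodromy. In
the first case $S'$ spreads out to a chart, and we shrink $S$ and $S'$ so that
Proposition \ref{key} holds for $(S,S')$. In both cases we remove the image of
$S'$ from $\mathcal Y$ and continue.

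This produces finitely many schemes $S'$, and we fix one value of $r$ for all
of them. Enlarge $N$ so that their images cover $\sM$ and each has a smooth
compactification over $\Z[1/N]$ whose boundary has relative normal crossings.
Then the geometric monodromy on $S'$ is the same in characteristic $p$ as over
$\C$ (\cite{SGA1}, XIII). Let $\sU$ be the image of $S$. By Lemma \ref{dense},
$\sU_p$ is dense for large $p$.

Now take $X$ and $Y$ as in the statement. After a finite extension of $K$, the
characters are equal and $X,Y$ lift to points $x\in S(K)$ and $y\in S'(K)$. If
$Y\in\sU_p(K)$ we take $S'=S$. If $X$ has big monodromy, then so does $Y$,
because geometric monodromy is semi-simple (\cite{De80}, 3.4), and then $S'$ is
a chart. So in both cases Proposition \ref{key} holds for $(S,S')$.

If $dx=0$, then the co-ordinates of $x$ are $p$th powers in $K$, so that $x$ is
the Frobenius twist of another point of $S(K)$. That point has the same Galois
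representation. Since $X$ is not isotrivial, after finitely many such steps
$dx\ne0$. Likewise we can assume that either $dy\ne0$ or $Y$ is isotrivial.

Spread $x$ and $y$ out over a smooth affine model $Z$ of $K$ on which $x$ is
ordinary and $dx$ vanishes nowhere, as does $dy$ if it is not zero. By Lemma
\ref{companion} the two $F$-crystals are isogenous over $Z_k$. In particular
$y$ is ordinary.

Let $z\in Z(k)$. If $Y$ is isotrivial, choose a formal arc at $z$ along which
$x$ is immersed. Then $y$ is constant on it, so $\theta(x)=0$ by Lemma
\ref{arc}, which is absurd. So $dy\ne0$, and there is a formal arc at $z$ along
which both $x$ and $y$ are immersed. For its $r$-jet Lemma \ref{arc} gives
$$\rho(x,y)\le m\le2m-2d.$$
By Proposition \ref{key}(2), $x(z)$ and $y(z)$ are isomorphic. The locus where
$x$ and $y$ are isomorphic is constructible and contains every closed point of
$Z$, so it contains the generic point.
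\end{proof}

\begin{remark}
The Frobenius twist cannot be omitted, since it does not change $V_\ell$.
If $X\in\sU_p(K)$ has big monodromy, then for every $Y\in\sM(K)$ a non-zero
Galois map $V_\ell(X)\to V_\ell(Y)$ is an isomorphism and is unique up to a
scalar. By the theorem it is a multiple of the class of an algebraic
correspondence. So Tate's conjecture holds for this summand of the cohomology
of $X\times Y$.
\end{remark}

\section{$p$-adic fields and generic Torelli}

In this section we assume (M), (T) and $m\ge4d$. Fix a principal chart $S$ and
an integer $r$ such that Proposition \ref{key} holds for $(S,S)$, and take $p$
large.

Choose a dense affine open subset of the ordinary locus of $S_k$, and a
lifting of Frobenius to the corresponding open subset of the $p$-adic
completion of $S_W$. Let $\tS$ be a finite \'etale cover of this subset of
$S_k$ on which $\Lambda/p$ is a constant $\FF_p$-vector space $L$. The
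reduction of $B$ is a morphism $\beta:\tS\to L_k$. The spaces $T_s^\sigma$ form
a sub-bundle $T^\sigma$ of $L\otimes\sO_{\tS}$ of rank $d$.

If $x$ is the Teichm\"uller lifting of $s$, then $b(x)=B(x)$. So Lemma
\ref{point}(2) shows that
\begin{equation}\label{coset}
(b(x)\bmod p)\in\beta(s)+T^\sigma_s\quad\text{for every lifting $x$ of $s$.}
\end{equation}
If $\eta=\sum\eta_jdt_j$ locally, then
$p^{-1}\phi^*\eta=\sum\phi(\eta_j)\,p^{-1}d\phi(t_j)$, and the reductions of
the $\phi(\eta_j)$ generate $T^\sigma$. So (\ref{dB}) gives
\begin{equation}\label{dbeta}
d\beta+\theta\in T^\sigma\otimes\Omega^1_{\tS}.
\end{equation}

For a smooth $k$-variety $Z$, call a sub-bundle of $L^\nu\otimes\sO_Z$
\emph{horizontal} if it is locally generated by sections whose co-ordinates are
$p$th powers. Constant sub-bundles and pull-backs of $T^\sigma$ are horizontal.
So is any sum of these, on the open set where its rank is constant.

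\begin{lemma}\label{diff}
Let $s_1,\dots,s_\nu:Z\to\tS$ be morphisms and let
$\epsilon_1,\dots,\epsilon_\nu\in\{0,1\}$. Suppose that $E$ is horizontal and
contains both $\bigoplus s_i^*T^\sigma$ and the section
$(\epsilon_i\,\beta\circ s_i)_i$. Then, for every $r$-jet $\alpha$ in $Z$
centred at $z$, the coefficients of $(\epsilon_i\,\theta(s_i\circ\alpha))_i$
lie in $E_z$.
\end{lemma}
\begin{proof}
$E$ is stable under differentiation, so $(\epsilon_i\,s_i^*\theta)_i$ lies in
$E\otimes\Omega^1_Z$, by (\ref{dbeta}). Since $r<p$, every $p$th power is
constant along $\alpha$. So $\alpha^*E$ is the constant bundle with fibre
$E_z$.
\end{proof}

\begin{lemma}\label{general}
Let $\Gamma\subseteq L\oplus L$ be an $\FF_p$-subspace of dimension at most
$m$. Put $\Gamma_2=\pr_2\Gamma_k$ and
$E(s,s')=\Gamma_k+(T^\sigma_s\oplus T^\sigma_{s'})$. There is a dense open
subset of $\tS$ whose points $s,s'$ satisfy the following.
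\begin{enumerate}
\item[(1)] If $(\beta(s),0)\in E(s,s)$, then $\Gamma_2\cap T^\sigma_s=0$.
\item[(2)] If $(\beta(s),\beta(s'))\in E(s,s')$, then $s$ and $s'$ are
isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dim E\le m+2d\le2m-2d$. Therefore
\begin{equation}\label{estimate}
\dim\pr_2E>m-d\quad\Longrightarrow\quad
\dim\bigl(E\cap(L_k\oplus0)\bigr)<3d\le m-d.
\end{equation}
All the conditions in the lemma are constructible. In what follows we shrink
varieties, without comment, until the sums of bundles that occur have constant
rank.

Suppose that (1) fails on a non-empty open set. Since $\Gamma_2$ is defined
over $\FF_p$, we have $\Gamma_2\cap T_s\ne0$ there. So there is a nowhere
vanishing vector field $\xi$ such that $\theta(\xi)$ takes values in
$\Gamma_2$. As $r<p$, it has an integral $r$-jet, and Proposition \ref{key}(1)
gives $\dim\Gamma_2>m-d$. On the other hand, Lemma \ref{diff} with
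$\epsilon=(1,0)$ shows that, for every immersed $r$-jet $x$ at $s$, the
coefficients of $(\theta(x),0)$ lie in $E(s,s)$. Then $\rho(x)<m-d$, by
(\ref{estimate}), which contradicts Proposition \ref{key}(1).

For (2) it is enough to show that the set of pairs where it fails contains no
smooth irreducible locally closed subvariety $Z$ of $\tS\times\tS$ that
dominates a component of each factor. Suppose that $Z$ exists. By Lemma
\ref{diff}, for every $r$-jet $(x,y)$ in $Z$ centred at $z$ the coefficients of
$(\theta(x),\theta(y))$ lie in $E_z$. So $\rho(x,y)\le2m-2d$, and by
Proposition \ref{key}(2) the jets $x$ and $y$ are never both immersed.

A vector space over $k$ is not the union of two proper subspaces, so one of the
projections has zero derivative on $Z$. By symmetry we can assume that it is
the second. Then $\theta(y)=0$ for every jet in $Z$, and the first projection
has injective derivative. As $\dim Z>0$, Proposition \ref{key}(1) gives
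$$\dim\bigl(E_z\cap(L_k\oplus0)\bigr)>m-d.$$
But the second projection, though inseparable, is dominant. So $\beta(s')$ lies
in $\pr_2E=\Gamma_2+T^\sigma_{s'}$ for all $s'$ in a dense open subset of the
relevant component of $\tS$. Lemma \ref{diff} and Proposition \ref{key}(1),
applied on that subset, show that $\dim\pr_2E_z>m-d$ for general $z$. This
contradicts (\ref{estimate}).
\end{proof}

\begin{theorem}\label{padic}
Assume \textup{(M)}, \textup{(T)} and $m\ge4d$. For all but finitely many $p$
there is a dense open substack $\sU'_p$ of $\sM\otimes\FF_p$ with the following
property. If $X,Y\in\sM(W)$ have reductions in $\sU'_p$, and $V_p(X)\cong
V_p(Y)$ as representations of an open subgroup of $\Gal_{W[1/p]}$, then
$X\cong Y$.
\end{theorem}
\begin{proof}
The space $L\oplus L$ has only finitely many subspaces. So there is a dense
open subset $\tS^0$ of $\tS$ on which Lemma \ref{general} holds for every
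$\Gamma$. Let $\sU'_p$ be the intersection of the finitely many Galois
conjugates of its image in $\sM_k$.

Lift the reductions of $X$ and $Y$ to $s,s'\in\tS^0(k)$. Since $S\to\sM$ is
\'etale, this determines liftings $x,y\in S(W)$ of $X,Y$. By the crystalline
comparison theorem \cite{Fa}, there is an isomorphism $H_x[1/p]\to H_y[1/p]$ of
isocrystals that preserves the Hodge filtrations after a finite extension of
scalars, and so preserves them. Let $\gamma$ be given by Lemma \ref{point}(1).
Then
$$\{(\lambda,\lambda')\in\Lambda_s\oplus\Lambda_{s'}:
\gamma\lambda=\lambda'\gamma\}$$
is a direct summand of rank at most $m$, whose tensor product with $W$ contains
$(b(x),b(y))$. Let $\Gamma$ be its reduction modulo $p$. By (\ref{coset}) we
have $(\beta(s),\beta(s'))\in E(s,s')$. So $s$ and $s'$ are isomorphic, by
Lemma \ref{general}(2).

We can therefore start again with $s'=s$. Suppose that $x\ne y$, and write
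$b(y)=b(x)+p^{e-1}w$ as in Lemma \ref{point}(2). Then
$$\{(\lambda,\mu)\in\Lambda_s\oplus\Lambda_s:
\gamma\lambda=(\lambda+p^{e-1}\mu)\gamma\}$$
is a direct summand of rank at most $m$, whose tensor product with $W$ contains
$(b(x),w)$. Now let $\Gamma$ be the reduction of this summand. The reduction of
$w$ is a non-zero element of $\Gamma_2\cap T^\sigma_s$, and
$(\beta(s),0)\in E(s,s)$ by (\ref{coset}). This contradicts Lemma
\ref{general}(1), so $x=y$.
\end{proof}

Restricting to an inertia group gives the following.

\begin{corollary}\label{nf}
Let $K$ be a number field and $v$ a place of $K$ that is unramified over $p$.
Suppose that $X,Y\in\sM(K)$ have good reduction at $v$, lying in $\sU'_p$. If
$V_p(X)\cong V_p(Y)$ on an open subgroup of $\Gal_K$, then $X\cong Y$ over
$\overline K$. \qed
\end{corollary}

\begin{remark}
The stack $\sU'_p$ does not depend on $K$. It has points over all sufficiently
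large finite fields that split its components, although it need not have any
over $\FF_p$. Each of its points lifts to a $p$-adically open set in which the
algebraic points are dense.
\end{remark}

\section{Elliptic surfaces, hypersurfaces and curves}

It remains to verify the hypotheses. We begin with $\sje_{h,q}$, where either
(\ref{range}) holds, or $q=0$ and $h\ge2$. Here $V$ is the orthogonal
complement of the section and a fibre. By \cite{SB1} the stack is smooth over
$\C$ of dimension $d=10h+8(1-q)$, and the Hodge numbers of $V$ are $(h,d,h)$.
So
$$m=hd.$$
The period map is an immersion (\cite{Kl}; see also \cite{SB2}, Section 1).

\begin{lemma}
These stacks satisfy \textup{(M)}.
\end{lemma}
\begin{proof}
Let $X\to C$ be a very general point of a component, and let
$\fh\subseteq\so(V_\C)=\bigwedge^2V_\C$ be the Lie algebra of the Zariski
closure of the monodromy. It is semi-simple and contains the image of the
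derivative of the period map. By the main theorem of \cite{SB1} this image is
spanned by tensors $\xi_a=e_a\wedge\eta_a$. Here $a$ runs over the $d$
ramification points in $C$ of the classifying morphism, the $\eta_a$ form an
orthogonal basis of $V^{1,1}$, and $e_a\in V^{0,2}$ represents the image of $a$
under the canonical map $C\to\PP^{h-1}$. This map is given by a line bundle of
degree $h+q-1$, and $d>2(h+q-1)$. So the $e_a$ do not lie in a union of two
hyperplanes.

Decompose $V_\C$ into irreducible $\fh$-modules. The nilpotent element $\xi_a$
has just one non-trivial Jordan block, of size $3$. So it acts non-trivially on
just one summand, which contains $e_a$ and $\eta_a$. This summand is
independent of $a$, since otherwise the $e_a$ would lie in a union of two
hyperplanes. It therefore contains $V^{1,1}\oplus V^{0,2}$. Any other summand
would lie in $\bigcap\ker\xi_a=V^{0,2}$, so $V_\C$ is irreducible.

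By the Jacobson--Morozov theorem, applied to $\xi_a$, the algebra $\fh$
contains $\so(E)$ for a non-degenerate subspace $E$ of dimension $3$. As an
$\so(E)$-module it then has the form $\so(E)\oplus(E\otimes E')\oplus\fh'$,
with $E'\subseteq E^\perp$ and $\fh'\subseteq\so(E^\perp)$. The subspace
$E\oplus E'$ is $\fh$-stable, so $E'=E^\perp$. Since $E\otimes E^\perp$
generates $\so(V_\C)$, the lemma follows.
\end{proof}

\begin{lemma}
These stacks satisfy \textup{(T)}.
\end{lemma}
\begin{proof}
In the range (\ref{range}) this is the main theorem of \cite{SB2}. Suppose that
$q=0$. Chakiris \cite{Ch} proved that a general surface is then determined by
its polarized $\Z$-Hodge structure. We remove the denominators by a
discreteness argument of a kind that is familiar from the study of Hecke
orbits.

The unimodular lattice $V_\Z$ is the Milnor lattice of $y^2=x^3+t^{6h+5}$, and
a Morsification of this singularity lies in the Weierstrass family. So the
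monodromy group $\Pi$ contains that of the singularity, which has finite index
in $O(V_\Z)$ \cite{Eb}. The vanishing cycles form one orbit and span $V_\Z$, so
the Picard--Lefschetz formula shows that $\Pi$ acts irreducibly on $V_\Z/\ell$
for every prime $\ell$.

The closure of the period image is analytic \cite{Gr}. Let $\sP$ be a
$\Pi$-stable irreducible component of its inverse image in the period domain
$D$. Suppose that $X$ is very general and has the same polarized $\Q$-Hodge
structure as $Y$, up to scaling the polarization. Mark both so that their
periods lie in $\sP$. The isomorphism is then a rational similitude $g$, and
$g\sP=\sP$ because there are only countably many such $g$.

The stabilizer $\Pi'$ of $\sP$ in the group of positive real similitudes modulo
scalars is closed. Its Lie algebra is normalized by $\Pi$, and is not
$\so(V_{\mathbb R})$ because $\dim\sP<\dim D$. So $\Pi'$ is discrete, and the
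image of the lattice $\Pi$ has finite index in it. Hence the group of rational
elements of $\Pi'$ has a finite orbit in the building of $PGL(V_{\Q_\ell})$,
and so has a fixed point. The only point fixed by $\Pi$ is the class of
$V_{\Z_\ell}$, since $V_\Z/\ell$ is irreducible. This holds for every $\ell$,
so $g\in\Q^*\cdot O(V_\Z)$. Now $X\cong Y$ by Chakiris's theorem.
\end{proof}

\begin{lemma}\label{hyp}
Consider smooth hypersurfaces of degree $\delta\ge3$ and dimension $n\ge2$,
other than cubic surfaces and cubic threefolds. Assume that $\delta\nmid n+2$
or that $\delta$ is sufficiently large. Then their moduli stack satisfies
\textup{(M)}, \textup{(T)} and $m\ge4d$.
\end{lemma}
\begin{proof}
For (M) see \cite{Be}. Griffiths's infinitesimal Torelli theorem gives the
first part of (T). The second part is Theorem 1.2 of \cite{LZ}, which completes
\cite{Do,CG}, when $\delta\nmid n+2$, and is proved in \cite{Vo} for large
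$\delta$ dividing $n+2$.

Let $r_j$ be the dimension of the part of degree $j$ of the Jacobian ring. The
sequence $(r_j)$ is unimodal and symmetric about $s/2$, where
$s=(n+2)(\delta-2)$, and $d=r_\delta$. If $n$ is even, then $s>2\delta$ in our
range, so
$$m\ge r_{s/2}\,r_{s/2-\delta}\ge d(n+2)\ge4d.$$
If $n$ is odd, then $m\ge c(c+1)/2$, where $c=r_{(s-\delta)/2}$. When
$s\ge3\delta$ we have $c\ge d\ge7$, which is enough. There remain quartic
threefolds and cubic fivefolds, where $(c,d)$ is $(30,45)$ and $(21,35)$.
\end{proof}

Finally, for curves of genus $g\ge5$ the monodromy group is $Sp_{2g}(\Z)$, and
(T) follows from Torelli's theorem and \cite{BP}. Here $m=g(g+1)/2$ and
$d=3g-3$. We have proved the following.

\begin{corollary}
The conclusions of Theorems \ref{ff} and \ref{padic} hold in these cases.
\begin{center}\upshape
\begin{tabular}{l|c|c}
 & Theorem \ref{ff} & Theorem \ref{padic}\\ \hline
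Jacobian elliptic surfaces in the range (\ref{range}) & all & all\\
Jacobian elliptic surfaces over $\PP^1$ & $h\ge2$ & $h\ge4$\\
Hypersurfaces as in Lemma \ref{hyp} & all & all\\
Curves of genus $g$ & $g\ge10$ & $g\ge22$
\end{tabular}
\end{center}
\end{corollary}

In the last three rows the cohomology outside $V$ is spanned by the standard
algebraic classes. So \v Cebotarev's theorem gives a statement in which no
cohomology appears.

\begin{corollary}
Let $\sM$ be a stack in one of the last three rows to which Theorem \ref{ff}
applies, and let $K$ be a global function field of sufficiently large
characteristic $p$. Suppose that $X,Y\in\sU_p(K)$, that $X$ is not isotrivial
and that $\#X(\FF_v)=\#Y(\FF_v)$ for all but finitely many places $v$ of $K$.
Then $Y\cong X^{(p^a)}$ over $\overline K$ for some $a\in\Z$. \qed
\end{corollary}

\end{document}
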